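\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfm}{\mathbf m}
\newcommand{\ppp}{\bP^{n_1}\times\cdots\times\bP^{n_k}}

\begin{document}

\title{Subset sums and the multiprojective trace test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
The trace test decides whether a set of witness points accounts for whole
irreducible components of a variety. We give a short proof of the
multiprojective trace test of Hauenstein and Rodriguez. The standard proofs
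exchange two witness points by a monodromy loop, which requires the uniform
position theorem. We show instead, by comparing orders of poles, that
different sets of witness points have different sums in a general affine
chart. After this, the only fact needed about monodromy is that an
irreducible curve is connected.
\end{abstract}
\maketitle

\section{Introduction}

Numerical algebraic geometry represents a variety by its {\em witness points},
the finitely many points where it meets a general linear space of
complementary dimension. To decompose the variety, one has to recognize the
sets of witness points that belong to unions of irreducible components. The
{\em trace test} does so by translating the linear space: these are exactly
the sets whose average moves linearly. It was proved for affine varieties by
Sommese, Verschelde, and Wampler \cite[Thm.~3.6]{SVW}, and is closely related
to the zero-sum relations of absolute factorization \cite{CG}. Hauenstein and
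Rodriguez \cite[\S~6.1]{HR} extended it to products of projective spaces by
applying the theorem of \cite{SVW} to the Segre embedding. Their theorem is
the subject of this paper.

The shortest proof of the underlying affine test that we know is due to
Leykin, Rodriguez, and Sottile \cite{LRS}. It slices down to a curve, projects
the curve generically to the plane, and reads the trace from the equation of
the image. For the converse, it relies on the uniform position theorem, which
says that the monodromy group of a general slice of an irreducible curve is
the full symmetric group. This provides a loop that exchanges one point of an
incomplete set for a missing point, and so changes the trace. The same
exchange drives the sparse and generalized trace tests of \cite{BB,BBBY}. A
different route is Wood's criterion \cite{Wood} for germs of hypersurfaces,
which assumes linearity in all nearby directions and deduces that the higher
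power sums are polynomial.

We keep the slicing step, and need neither the plane projection nor uniform
position. The witness points do not depend on the hyperplanes at infinity, but
their affine coordinates do. Moving these hyperplanes onto one witness point
gives its coordinate a pole that the other points cannot cancel. Hence, in a
general chart, a set of witness points is determined by its sum. A linear
trace has the same value after any loop, so the set itself is unchanged by the
loop, and it must consist of whole components.

Detecting invariant subsets through pairwise distinct sums is the classical
method of resolvents in Galois theory, e.g., \cite{SM}. The view of a trace
test as a test for single-valuedness is developed in \cite{BBBY}, and the
growth estimate we use for complete sets is standard. Our contribution is the
observation that the general chart in \cite{HR} already makes the sums
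distinct, so that the size of the monodromy group is irrelevant.

Section~\ref{sec:setup} fixes notation and states the textbook facts that we
use. Section~\ref{sec:sums} proves that the sums are distinct, and
Section~\ref{sec:test} deduces the trace test. Section~\ref{sec:examples}
gives two examples on the role of the chart.

\subsection{Multiprojective traces}\label{sec:setup}

Varieties are reduced, closed, and defined over $\bC$. We write
$\bP=\ppp$, with points $p=(p_1,\dots,p_k)$. A form on $\bP$ is
{\em multilinear} if it is linear in each of the $k$ groups of variables. Its
zero set, called a {\em Segre linear slice}, is a hyperplane section of the
Segre embedding of $\bP$. Given linear forms $H_i$ and $\rho_i$ on
$\bP^{n_i}$, put
\[
H=H_1\cdots H_k,\qquad \rho=\rho_1\cdots\rho_k,\qquad g=\rho/H .
\]
Thus $g$ is a function on $\bP\setminus\{H=0\}$, namely the value of the
coordinate $\rho$ in the affine chart $H_1=\cdots=H_k=1$.

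\begin{defn}[\cite{HR}]\label{def:trace}
Let $\cV\subset\bP$ have pure dimension $c$ and let $1\le c'\le c$. Let
$\cL^\bfe\subset\bP$ be a product of linear subspaces of total codimension
$|\bfe|=c-c'$. Let $R_1,\dots,R_{c'}$ be multilinear forms with common zero
set $\cR$, and consider the homotopy
\begin{equation}\label{eq:homotopy}
p\in\cV\cap\cL^\bfe,\qquad R_j(p)+(1-t)H(p)=0\quad(j=1,\dots,c').
\end{equation}
For a nonempty set $\bfm$ of isolated points of $\cV\cap\cL^\bfe\cap\cR$, let
$w(t)$ be the solution path with $w(1)=w\in\bfm$, and put
\[
T_\bfm(t)=\sum_{w\in\bfm}g(w(t)).
\]
The {\em trace} of $\bfm$ is $T_\bfm/|\bfm|$. It is {\em affine linear} if it
equals $at+b$ for some $a,b\in\bC$.
\end{defn}

For general forms, we will see that the paths are well defined and holomorphic
near $t=1$. By the identity theorem, it does not matter whether linearity is
tested near $t=1$ or along the whole path.

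Multilinear forms $R_1,\dots,R_d$ are {\em transverse} to a variety $X$ of
pure dimension $d$ if each of their common zeros on $X$ is a smooth point at
which their dehomogenizations are local coordinates on $X$. There are then
finitely many such zeros. We use the following two facts.

\begin{enumerate}
\item[(A)] {\em Connectedness} \cite[Cor.~4.16]{Mumford}. An irreducible curve
with finitely many points removed is path connected.
\item[(B)] {\em Bertini's theorem} \cite[Part~I, \S~6]{Jouanolou}, applied in
the Segre embedding. Let $X\subset\bP$ have pure dimension $d\geq1$. Then
$d-1$ general multilinear forms cut each irreducible component of $X$ in an
irreducible curve. Moreover, $d$ general multilinear forms are transverse to
$X$ and have no common zero on a given subvariety of dimension less than $d$.
\end{enumerate}

\section{Separating Subsets}\label{sec:sums}

\begin{defn}
The pair $(H,\rho)$ {\em separates} a finite set $W\subset\bP$ if $H$ has no
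zero on $W$ and the sums $\sum_{w\in\bfm}g(w)$, for $\bfm\subset W$, are
pairwise distinct.
\end{defn}

\begin{prop}[Distinct subset sums]\label{prop:separate}
Let $W\subset\bP$ be any finite set. For general linear forms $H_i$ and
$\rho_i$, the pair $(H,\rho)$ separates $W$.
\end{prop}

\begin{proof}
General $H_i$ have no zero on $W$. The difference of the sums over two
distinct subsets is
\[
D=\sum_{w\in W}\epsilon_w\prod_{i=1}^k\frac{\rho_i(w_i)}{H_i(w_i)},
\qquad \epsilon_w\in\{0,1,-1\},
\]
where $\epsilon_q\neq0$ for some $q\in W$. There are finitely many such
differences, and each is a rational function of the coefficients of the $H_i$
and $\rho_i$. So it suffices to show that $D$ is not identically zero.

Choose $\rho_i$ vanishing at no $w_i$, and a linear form $\ell_i$ vanishing at
$q_i$ but at no $w_i\neq q_i$. For $H_i=\ell_i+s\rho_i$ with $s\in\bC$,
\[
D=\sum_{w\in W}\epsilon_w\prod_{i=1}^k\frac{1}{s+\ell_i(w_i)/\rho_i(w_i)}.
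\]
The product indexed by $w$ has a pole at $s=0$ of order
$\#\{i: w_i=q_i\}$, and this order is $k$ only for $w=q$. Hence
$s^kD\to\epsilon_q\neq0$ as $s\to0$.
\end{proof}

\section{The Trace Test}\label{sec:test}

\subsection{Curves}

We first treat a possibly reducible curve, under explicit hypotheses.

\begin{prop}[Trace test for curves]\label{prop:curve}
Let $C\subset\bP$ have pure dimension $1$, let $R$ be a multilinear form
transverse to $C$, and suppose that $(H,\rho)$ separates $W=C\cap\{R=0\}$.
Then $R+(1-t)H=0$ defines a unique holomorphic path $w(t)$ on $C$ with
$w(1)=w$, for each $w\in W$. For $\bfm\subset W$, the sum
$T_\bfm(t)=\sum_{w\in\bfm}g(w(t))$ is affine linear if and only if
$\bfm=Z\cap W$ for a union $Z$ of irreducible components of $C$.
\end{prop}

\begin{proof}
Since $R$ and $H$ have no common zero on $C$, we have a morphism
\[
\tau=1+R/H\colon\ C\longrightarrow\bP^1 ,
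\]
whose fiber over $t\in\bC$ is defined by $R+(1-t)H=0$. Every component of $C$
meets the hyperplane section $R=0$ and is not contained in it, so $\tau$ is
nonconstant on every component. Remove from $\bC$ the finitely many critical
values of $\tau$ and images of singular points of $C$, and call the rest $U$.
Over $U$, the map $\tau$ is proper and locally biholomorphic, hence a finite
covering. Transversality gives $1\in U$, and the paths $w(t)$ are the local
inverses of $\tau$ at $t=1$.

Suppose that $T_\bfm$ is affine linear. Let $w\in\bfm$, and let $w'\in W$ lie
on the same component as $w$. We must show that $w'\in\bfm$. By (A), some path
in $\tau^{-1}(U)$ joins $w$ to $w'$. Its image is a loop in $U$ based at $1$,
whose lifts define a permutation $\sigma$ of $W$ with $\sigma(w)=w'$. Analytic
continuation along this loop turns $T_\bfm$ into $T_{\sigma(\bfm)}$. An affine
linear function continues to itself, so
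\[
\sum_{v\in\sigma(\bfm)}g(v)=T_{\sigma(\bfm)}(1)=T_\bfm(1)=\sum_{v\in\bfm}g(v).
\]
Separation gives $\sigma(\bfm)=\bfm$, and therefore $w'\in\bfm$.

Conversely, suppose that $\bfm=Z\cap W$. The components of $C$ are disjoint
over $U$, so $T_\bfm$ extends to the holomorphic function
$T(t)=\sum_{p\in Z\cap\tau^{-1}(t)}g(p)$ on $U$. The quotient
$|\rho|/(|H|+|R|)$ is a continuous function on the compact set $C$, so it is
bounded by some $M$. Thus $|g|\le M(1+|\tau-1|)$, and
\[
|T(t)|\le|\bfm|\,M\,(1+|t-1|)\qquad\text{for } t\in U.
\]
By Riemann's removable singularity theorem, $T$ extends to an entire function.
By Liouville's theorem, it is a polynomial of degree at most $1$.
\end{proof}

\subsection{Arbitrary dimension}

The following is the trace test of \cite[\S~6.1]{HR}. Here {\em general} means
outside a proper Zariski closed subset of the space of all coefficients of the
$R_j$, $H_i$, and $\rho_i$.

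\begin{theorem}[Trace test]\label{thm:main}
Let $\cV\subset\ppp$ have pure dimension $c$, let $1\le c'\le c$, and fix
$\cL^\bfe$ of codimension $|\bfe|=c-c'$. Let the multilinear forms
$R_1,\dots,R_{c'}$ and the linear forms $H_i,\rho_i$ be general. Then a
nonempty set $\bfm$ of isolated points of $\cV\cap\cL^\bfe\cap\cR$ has affine
linear trace if and only if $\bfm=Z\cap\cR$ for a union $Z$ of
$c'$-dimensional irreducible components of $\cV\cap\cL^\bfe$.
\end{theorem}

If $\cL^\bfe$ is general, then every point of $\cV\cap\cL^\bfe\cap\cR$ is
isolated. The word ``isolated'' matters only for special $\cL^\bfe$, where
nonisolated points do not define paths.

\begin{proof}
Write $\cV\cap\cL^\bfe=X\cup Y$, where $X=X_1\cup\cdots\cup X_r$ is the union
of the components of dimension $c'$ and $Y$ is the union of the others, which
have larger dimension. By (B), the forms $R_j$ are transverse to $X$, and
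$W=X\cap\cR$ avoids $X\cap Y$. Since $Y\cap\cR$ has no isolated points, $W$ is
the set of isolated points of $\cV\cap\cL^\bfe\cap\cR$.

The forms $R_2-R_1,\dots,R_{c'}-R_1$ are also general. By (B), they cut each
$X_a$ in an irreducible curve $C_a$. Put $C=C_1\cup\cdots\cup C_r$. Then $R_1$
is transverse to $C$, with
\[
C\cap\{R_1=0\}=W\qquad\text{and}\qquad C_a\cap W=X_a\cap\cR .
\]
Subtracting the equation with $j=1$ from the others shows that, near $W$, the
homotopy \eqref{eq:homotopy} is
\[
p\in C,\qquad R_1(p)+(1-t)H(p)=0 .
\]
Neither $C$ nor $W$ depends on $H$ or $\rho$. So $(H,\rho)$ separates $W$ by
Prop.~\ref{prop:separate}, and Prop.~\ref{prop:curve} gives the stated
equivalence.

It remains to note that choosing $(H,\rho)$ after the $R_j$ yields a condition
that is general in all the coefficients jointly. Separation fails when $H$
vanishes at a point of $W$, or when $\sum\pm g(w)=0$ over some nonempty subset
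of $W$. As $|W|=\deg X$, Chevalley's theorem shows that this is a
constructible condition. By Prop.~\ref{prop:separate}, it is not dense in the
fiber over any $(R_1,\dots,R_{c'})$ satisfying (B). Hence it lies in a proper
closed subset.
\end{proof}

\begin{remark}
The irreducibility statement in (B) is needed only when $c'>1$. For $c'=1$,
Props.~\ref{prop:separate} and~\ref{prop:curve} apply to every transverse
$R_1$, general or not. In particular, in a general chart they cover transverse
products of linear forms, the type of slice used in the examples of \cite{HR}.
\end{remark}

\section{Trace Test Examples}\label{sec:examples}

The first example shows that separation is a concrete condition, which can be
checked at the start points alone.

\begin{example}
Let $C\subset\bP^2$ be the irreducible quartic $x^4+y^4=z^4$ and let $R=x$, so
that $W=\{[0:\zeta:1]\mid\zeta^4=1\}$. For $H=z$, the paths are
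\[
\left[\,t-1:\zeta\,(1-(t-1)^4)^{1/4}:1\,\right].
\]
The incomplete subset given by $\zeta=\pm1$ has affine linear trace for every
$\rho$. Separation fails, since this subset has the same sum as its
complement.

Now keep $R$ and take $H=y+2z$ and $\rho=y$. The values of $g$ on $W$ are
\[
\tfrac13,\qquad -1,\qquad \tfrac15\bigl(1+2\sqrt{-1}\bigr),\qquad
\tfrac15\bigl(1-2\sqrt{-1}\bigr).
\]
In a vanishing combination with coefficients in $\{0,1,-1\}$, the last two
coefficients must agree. This leaves $a/3-b+2e/5=0$ with
$a,b,e\in\{0,1,-1\}$, which forces $a=b=e=0$. So $(H,\rho)$ separates $W$, and
no nonempty proper subset of $W$ has affine linear trace.
\end{example}

The second example marks the limit of the method.

\begin{example}
Let $C\subset\bP^2$ be the union of the circles $x^2+y^2=z^2$ and
$x^2+y^2=4z^2$, and prescribe $H=z$. A general line cuts the two circles in
chords with the same midpoint, so no $\rho$ gives separation. Our argument
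therefore does not reprove the theorem of \cite{SVW} in a prescribed affine
chart. Theorem~\ref{thm:main} is unaffected, because general hyperplanes at
infinity are part of its hypothesis in \cite{HR}.
\end{example}

\end{document}
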